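\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The complete threshold for blow-up and global existence in the multi-species chemotactic Keller--Segel system in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the two species parabolic-elliptic Keller--Segel system in $\R^2$, Espejo, Vilches and Conca proved global existence in an open region of the plane of masses. We prove that a solution is global if and only if its masses lie in the closure of that region. The data are only assumed to be non-negative and integrable. The corresponding equivalence holds for any number of species and any symmetric non-negative interaction matrix. In particular, one supercritical group of species forces blow-up for all data, even when the total second moment increases. For global solutions with finite second moment we show that the critical species aggregate in infinite time, while the others spread with a self-similar profile.
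\end{abstract}

\section{Introduction}

Many micro-organisms move towards a chemical that they produce themselves. This attraction competes with their random motion, and when it prevails the population gathers in small clusters. The standard description of the process goes back to Keller and Segel \cite{KS}. In the plane, and for a chemical that diffuses much faster than the cells, it reads
\[
\partial_t u=\Delta u-\chi\nabla\cdot(u\nabla v),\qquad -\Delta v=u,
\]
where $u$ is the density of cells, $v$ the concentration of the chemical and $\chi>0$ the sensitivity. Whether $u$ blows up depends only on its mass. For data with finite entropy and second moment, solutions are global when the mass is below $8\pi/\chi$ and blow up when it is above \cite{BDP}; at the value $8\pi/\chi$ they aggregate in infinite time \cite{BCM}. Wei \cite{Wei} gave the final form of the threshold: a non-negative datum in $L^1(\R^2)$ produces a global solution if and only if its mass is at most $8\pi/\chi$.

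The search for the corresponding threshold for several species began with Wolansky \cite{W}. For two species and one chemical the system is
\begin{equation}\label{two}
\partial_t u_1=\mu\Delta u_1-\chi_1\nabla\cdot(u_1\nabla v),\qquad
\partial_t u_2=\Delta u_2-\chi_2\nabla\cdot(u_2\nabla v),\qquad
-\Delta v=u_1+u_2 ,
\end{equation}
with $v$ the Newtonian potential. Writing $\theta_1,\theta_2$ for the masses, Espejo, Vilches and Conca proved the following.

\begin{theorem}[\cite{EVC}]\label{old}
Suppose that the initial densities have finite mass, entropy and second moment, and that
\begin{equation}\label{open}
\theta_1<\frac{8\pi\mu}{\chi_1},\qquad \theta_2<\frac{8\pi}{\chi_2},\qquad
(\theta_1+\theta_2)^2<8\pi\Big(\frac{\mu\theta_1}{\chi_1}+\frac{\theta_2}{\chi_2}\Big).
\end{equation}
Then \eqref{two} has a global weak solution.
\end{theorem}

Is this the true threshold for every initial datum? If the third inequality is reversed, the total second moment decreases linearly and the solution blows up \cite{CEV}. If only the first or the second is reversed, the total second moment does not decrease, and blow-up was obtained in \cite{CEV} for radial data. Without symmetry it is conceivable that one species pulls the other apart. The behavior on the lines $\theta_1=8\pi\mu/\chi_1$ and $\theta_2=8\pi/\chi_2$ is posed as an open problem in \cite{EVC}. We refer to \cite{KL} for simulations, and to the recent account \cite[Section 2.2]{ERJ}, where these lines and the region beyond them are listed as undecided.

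The same questions arise for $n$ species. Let $I=\{1,\dots,n\}$, let $\mu_i,\chi_i>0$, and let $(a_{ij})$ be a symmetric matrix with $a_{ij}\ge0$. We consider
\begin{equation}\label{sys}
\left.\begin{array}{l}
\partial_t u_i=\mu_i\Delta u_i-\chi_i\nabla\cdot(u_i\nabla v_i),\\[4pt]
\displaystyle \nabla v_i(x,t)=-\frac1{2\pi}\sum_{j\in I}a_{ij}\int_{\R^2}\frac{x-y}{|x-y|^2}\,u_j(y,t)\,dy,\\[10pt]
u_i(\cdot,0)=u_{i0}\ge0,\qquad \theta_i:=\int_{\R^2}u_{i0}\,dx\in(0,\infty),
\end{array}\right\}\qquad i\in I .
\end{equation}
System \eqref{two} is the case $n=2$, $a_{ij}=1$, $\mu_1=\mu$, $\mu_2=1$. The relevant quantities are those of the logarithmic Hardy--Littlewood--Sobolev inequality for systems \cite{CSW,SW},
\[
\Lambda_J:=8\pi\sum_{i\in J}\frac{\mu_i\theta_i}{\chi_i}-\sum_{i,j\in J}a_{ij}\theta_i\theta_j,\qquad J\subseteq I,\qquad \Lambda_\emptyset=0 .
\]
For equal diffusivities, and data with finite entropy and second moment, the following is known. Solutions are global if $\Lambda_J>0$ for all $J\ne\emptyset$, by Karmakar and Wolansky \cite{KW1}; see also He and Tadmor \cite{HT}. They blow up if $\Lambda_I<0$ \cite{HT}. Karmakar and Wolansky \cite{KW2} also proved global existence and infinite time aggregation when $\Lambda_I=0$, all $a_{ii}>0$, and $\Lambda_J>0$ for every non-empty proper subset $J$. None of these results applies when $\Lambda_I\ge0$ and $\Lambda_J\le0$ for a non-empty proper subset.

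In this paper we settle all cases, with no assumption of symmetry, entropy or moments on the data.

\begin{theorem}\label{main}
Let $u_{i0}\in L^1(\R^2)$ be non-negative. The solution of \eqref{sys} is global in time if and only if
\begin{equation}\label{closed}
\Lambda_J\ge0\qquad\text{for every } J\subseteq I .
\end{equation}
In particular, the solution of \eqref{two} is global if and only if
\[
\theta_1\le\frac{8\pi\mu}{\chi_1},\qquad \theta_2\le\frac{8\pi}{\chi_2},\qquad
(\theta_1+\theta_2)^2\le8\pi\Big(\frac{\mu\theta_1}{\chi_1}+\frac{\theta_2}{\chi_2}\Big).
\]
\end{theorem}

Here ``the solution'' is the unique mild solution of Proposition \ref{local}, which is classical for $t>0$. The two implications are Theorems \ref{global} and \ref{blow}. In Theorem \ref{large} we describe the large time behavior of global solutions with finite second moment, including those on the critical lines. Figure \ref{fig} shows the results for two species.

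\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!15] (0,0)--(0,2)--plot[domain=8:10,variable=\m] ({\m-\m*(10-\m)/8},{\m*(10-\m)/8})--cycle;
\draw[->] (0,0)--(11,0) node[right]{$\theta_1$};
\draw[->] (0,0)--(0,4) node[above]{$\theta_2$};
\draw[dashed] plot[domain=2:8,variable=\m,samples=40] ({\m-\m*(10-\m)/8},{\m*(10-\m)/8});
\draw[very thick] (0,2)--plot[domain=8:10,variable=\m] ({\m-\m*(10-\m)/8},{\m*(10-\m)/8});
\node[left] at (0,2) {\small $8\pi/\chi_2$};
\node[below] at (10,0) {\small $8\pi\mu/\chi_1$};
\node at (3.6,1) {\small global existence (boundary included)};
\node at (2.4,2.45) {\small blow-up for all data};
\node at (8,3) {\small blow-up for all data};
\end{tikzpicture}
\caption{System \eqref{two} with $\chi_1<\mu\chi_2/2$. Between the horizontal segment and the dashed arc of the parabola $\Lambda_I=0$, blow-up was known for radial data.}
\label{fig}
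\end{figure}

Our main tool is the differential inequality for the decreasing rearrangement, introduced for one species by D\'{\i}az, Nagai and Rakotoson \cite{DN,DNR} and used for subcritical and critical global existence in \cite{N,NO}. This inequality bounds concentration from above, so it is naturally suited to global existence. The new point is that it also proves blow-up. It forces the species \emph{outside} a supercritical group to spread at a definite rate, and this rate exceeds the growth of the total second moment. The argument has a stationary relative in the work of Chanillo and Kiessling \cite{CK}, who proved radial symmetry for Liouville systems by combining the isoperimetric inequality with the Pohozaev identity.

\section{Preliminaries}

Unless stated otherwise, $C$ denotes a constant depending only on the coefficients of \eqref{sys} and on the masses. We write $u=(u_i)_{i\in I}$ and $\theta=(\theta_i)_{i\in I}$. For $m\in\R^n$ we put
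\[
L(m)=8\pi\sum_i\frac{\mu_i m_i}{\chi_i},\qquad W_i(m)=\sum_j a_{ij}m_j,\qquad Q(m)=\sum_i m_iW_i(m),\qquad \Lambda(m)=L(m)-Q(m).
\]
Thus $\Lambda_J=\Lambda(\theta^J)$, where $\theta^J_i=\theta_i$ for $i\in J$ and $\theta_i^J=0$ otherwise.

We begin with the standard local theory. A mild solution on $[0,T)$ is a function $u\in C([0,T);L^1)\cap C((0,T);L^{4/3})$ with $t^{1/4}\|u(t)\|_{4/3}\to0$ as $t\to0$ and
\[
u_i(t)=e^{\mu_it\Delta}u_{i0}-\chi_i\int_0^t\nabla\cdot e^{\mu_i(t-t')\Delta}(u_i\nabla v_i)(t')\,dt' .
\]

\begin{proposition}\label{local}
System \eqref{sys} has a unique maximal mild solution, defined on an interval $[0,T)$ with $0<T\le\infty$. Each $u_i$ has constant mass, is positive for $t>0$, and belongs to $C^1((0,T);W^{l,1}\cap W^{l,\infty})$ for every $l$. If $T<\infty$, then $\|u(t)\|_p\to\infty$ as $t\to T$ for every $p\in(1,\infty]$.
\end{proposition}

\begin{proof}
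The proof for one species (see \cite{N,Wei} and \cite[Section 3]{BC}) applies componentwise. Indeed, the Hardy--Littlewood--Sobolev inequality gives $\|u_i\nabla v_i\|_1\le C\|u\|_{4/3}^2$, and $\|\nabla e^{t\Delta}f\|_q\le Ct^{-3/2+1/q}\|f\|_1$. Hence the integral equation is solved by contraction in the norm $\sup_{0<t\le T_0}t^{1/4}\|u(t)\|_{4/3}$, as soon as the free evolution $(e^{\mu_it\Delta}u_{i0})_i$ has norm below a fixed constant. That norm tends to $0$ with $T_0$ for data in $L^1$, and it is at most $CT_0^{1-1/p}\|u(0)\|_p$ for $1<p\le4/3$. This gives existence, uniqueness and the blow-up criterion, the case $p>4/3$ following by interpolation with $L^1$. Regularity follows from the usual bootstrap, and positivity from the maximum principle.
\end{proof}

Next we consider the second moments
\[
M_i(t)=\frac{\pi}{\chi_i}\int_{\R^2}|x|^2u_i(x,t)\,dx,\qquad M(t)=\sum_iM_i(t).
\]
Since they may be infinite, we truncate them. Fix a smooth, concave, non-decreasing function $\Phi$ on $[0,\infty)$ which equals $s$ on $[0,1]$ and is constant on $[2,\infty)$. For $R>0$ let
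\[
\Phi_R(s)=R\,\Phi(s/R),\quad \varphi_R(x)=\Phi_R(\pi|x|^2),\quad
Y_R(t)=\sum_i\frac1{\chi_i}\int\varphi_Ru_i\,dx,\quad
\omega_R(t)=\sum_i\int_{\pi|x|^2>R}u_i\,dx .
\]

\begin{lemma}[Second moment]\label{virial}
For $0<t<T$,
\begin{equation}\label{vir}
\Big|\frac{d}{dt}Y_R-\frac{\Lambda_I}2\Big|\le C\omega_R(t),\qquad \omega_R(t)\le C\,\frac{Y_R(0)+t}{R}.
\end{equation}
Moreover, $Y_R(0)/R\to0$ as $R\to\infty$. If $M(0)<\infty$, then $M(t)=M(0)+\Lambda_It/2$.
\end{lemma}

\begin{proof}
By the symmetry of $(a_{ij})$,
\begin{equation}\label{weak}
\frac{d}{dt}Y_R=\sum_i\frac{\mu_i}{\chi_i}\int u_i\Delta\varphi_R\,dx-\frac1{4\pi}\sum_{i,j}a_{ij}\iint\frac{(\nabla\varphi_R(x)-\nabla\varphi_R(y))\cdot(x-y)}{|x-y|^2}\,u_i(x)u_j(y)\,dx\,dy .
\end{equation}
Both $\Delta\varphi_R$ and the quotient are bounded independently of $R$. They equal $4\pi$ and $2\pi$ when $x$ and $y$ lie in the centered disc of area $R$. This proves the first inequality. It implies $Y_R(t)\le Y_R(0)+Ct$, and the second one follows because $\varphi_R\ge R$ outside that disc. Dominated convergence gives $Y_R(0)/R\to0$. For the last assertion, integrate \eqref{vir} in time and use $\varphi_R\uparrow\pi|x|^2$.
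\end{proof}

We now turn to the main tool. Let $u_i^*(s,t)$, $s>0$, be the decreasing rearrangement of $u_i(\cdot,t)$, and let $u_i^\sharp(x,t)=u_i^*(\pi|x|^2,t)$. We set
\[
k_i(s,t)=\int_0^su_i^*(\sigma,t)\,d\sigma=\max_{|E|=s}\int_Eu_i(x,t)\,dx,\qquad k=(k_i)_{i\in I}.
\]
Primes denote derivatives in $s$. The function $k_i$ is concave in $s$ and increases from $0$ to $\theta_i$, so $0\le k_i'\le\theta_i/s$. For a non-decreasing $C^1$ function $\Psi$ with $\Psi(0)=0$, Fubini's theorem gives
\begin{equation}\label{HL}
\int_0^\infty\Psi u_i^*\,ds=\int_0^\infty\Psi'(\theta_i-k_i)\,ds\le\int_0^\infty\Psi'(s)\int_{\pi|x|^2>s}u_i\,dx\,ds=\int_{\R^2}\Psi(\pi|x|^2)u_i\,dx .
\end{equation}
The next lemma is the analog for systems of the inequality in \cite{DN,DNR}. We include its proof.

\begin{lemma}[Rearrangement inequality]\label{rear}
The functions $k_i$ and $k_i'$ are locally Lipschitz in $(0,\infty)\times(0,T)$, and almost everywhere
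\begin{equation}\label{keq}
\partial_tk_i=4\pi\mu_i\,s\,k_i''+\chi_iW_i(k)\,k_i'-d_i\qquad\text{with } d_i\ge0 .
\end{equation}
If $\Psi\in C^2([0,\infty))$ is bounded and non-decreasing, $\Psi(0)=0$, and $\Psi'$ and $s\Psi''$ are bounded, then for almost every $t$
\begin{equation}\label{mom}
\frac{d}{dt}\int_0^\infty\Psi u_i^*\,ds=\int_0^\infty\big[4\pi\mu_i(s\Psi')'-\chi_iW_i(k)\Psi'\big]u_i^*\,ds+\int_0^\infty\Psi'd_i\,ds .
\end{equation}
The integral $\int\Psi u_i^*\,ds$ is continuous on $[0,T)$ and locally Lipschitz on $(0,T)$.
\end{lemma}

\begin{proof}
Rearrangement is a contraction in $L^1$ and in $L^\infty$, and the Lipschitz constant of $u_i^\sharp$ does not exceed that of $u_i$. This gives the regularity statements, together with $|\partial_tk_i|\le\|\partial_tu_i\|_1$.

Fix $t$ and write $f=u_i(\cdot,t)$, a smooth positive function that vanishes at infinity. Take $s$ at which $\partial_tk_i$ and $k_i''$ exist, let $\tau=u_i^*(s,t)>0$, and choose $E$ with $|E|=s$ and $\{f>\tau\}\subseteq E\subseteq\{f\ge\tau\}$. We have $k_i(s,t')\ge\int_Eu_i(x,t')\,dx$ for all $t'$, with equality at $t'=t$. Hence
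\[
\partial_tk_i=\mu_i\int_E\Delta f\,dx-\chi_i\int_E\nabla\cdot(f\nabla v_i)\,dx .
\]
Almost everywhere on $\{f=\tau\}$ we have $\nabla f=0$ and $\Delta f=0$. The field $(f-\tau)_+\nabla v_i$ is Lipschitz with compact support, so its divergence has integral zero. Therefore
\[
-\int_E\nabla\cdot(f\nabla v_i)\,dx=-\tau\int_E\Delta v_i\,dx=\tau\sum_ja_{ij}\int_Eu_j\,dx\le W_i(k)\,k_i' .
\]
If $\tau$ is a regular value of $f$, the coarea formula gives $-1/k_i''=\int_{\{f=\tau\}}|\nabla f|^{-1}$. By the Cauchy--Schwarz and isoperimetric inequalities,
\[
\int_E\Delta f\,dx=-\int_{\{f=\tau\}}|\nabla f|\le \big(\text{length of }\{f=\tau\}\big)^2\,k_i''\le4\pi s\,k_i'' .
\]
If $\tau$ is a critical value, approximation from above by regular values gives $\int_E\Delta f\le0$. The critical values form a null set by Sard's theorem, so $k_i''=0$ for almost every $s$ such that $u_i^*(s,t)$ is critical. This proves \eqref{keq}.

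To obtain \eqref{mom}, differentiate the first equality in \eqref{HL}, insert \eqref{keq} and integrate by parts. The boundary terms vanish because $su_i^*\to0$ at $0$ and at $\infty$.
\end{proof}

Two elementary facts about $\Lambda$ will be used repeatedly. We write $0\le m\le\theta$ when $0\le m_i\le\theta_i$ for all $i$.

\begin{lemma}\label{box}
For $0\le m\le\theta$,
\begin{equation}\label{interp}
\Lambda(m)=\sum_{J\subseteq I}p_J(m)\Lambda_J+\sum_ia_{ii}m_i(\theta_i-m_i),\qquad
p_J(m)=\prod_{i\in J}\frac{m_i}{\theta_i}\prod_{i\notin J}\Big(1-\frac{m_i}{\theta_i}\Big).
\end{equation}
Hence, under \eqref{closed}, $\Lambda(m)\ge0$. If in addition $\Lambda(m)=0$, then $\Lambda_J=0$ both for $J=\{i:m_i>0\}$ and for $J=\{i:m_i=\theta_i\}$.
\end{lemma}

\begin{proof}
The function $\Lambda(m)-\sum_ia_{ii}m_i(\theta_i-m_i)$ is affine in each variable, so it is determined by its values at the vertices $\theta^J$. The two sets $J$ in the statement have $p_J(m)>0$.
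\end{proof}

The second fact is the radial Pohozaev identity. Let $K=(K_i(s))_{i\in I}$ be locally Lipschitz, with $K'$ of locally bounded variation. The symmetry of $(a_{ij})$ gives, in the sense of measures,
\begin{equation}\label{poh}
P_K(s):=\tfrac12\big[sL(K'(s))-\Lambda(K(s))\big]\quad\Longrightarrow\quad
P_K'=\sum_i\frac1{\chi_i}\big[4\pi\mu_i\,s\,K_i''+\chi_iW_i(K)K_i'\big].
\end{equation}

\section{Global existence}

The proof has two parts. We first show that in finite time no species can put all of its mass on a very small set. The masses available for a collapse are then strictly subcritical, even if equality holds in \eqref{closed}. We then apply \eqref{poh} to the supremum in time of $k$, and obtain an $L^p$ bound.

\begin{lemma}[Part of the mass stays spread]\label{strict}
If $T<\infty$, there are $\rho\in(0,1)$ and $s_1>0$ such that $k_i(s,t)\le\rho\theta_i$ for all $i\in I$, $s\le s_1$ and $t<T$.
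\end{lemma}

\begin{proof}
Choose an integer $q\ge2$ with $2\pi\mu_iq\ge\chi_iW_i(\theta)$ for all $i$, and let $\Psi(s)=(s/(1+s))^q$. Then
\[
\Psi'=\frac{q\Psi}{s(1+s)},\qquad
4\pi\mu_i(s\Psi')'-\chi_iW_i(k)\Psi'\ge\Big(\frac{4\pi\mu_iq}{1+s}-\chi_iW_i(\theta)\Big)\Psi'-4\pi\mu_iq\Psi .
\]
The factor in parentheses is non-negative for $s\le1$, and $\Psi'\le q\Psi$ for $s\ge1$. So the right-hand side is at least $-C\Psi$. By \eqref{mom} and Gronwall's lemma, there is $c>0$ such that $\int\Psi u_i^*\,ds\ge c$ on $[0,T)$ for all $i$. On the other hand,
\[
\int_0^\infty\Psi u_i^*\,ds\le\Psi(s_1)\theta_i+\theta_i-k_i(s_1,t).
\]
Taking $s_1$ so small that $\Psi(s_1)\theta_i\le c/2$ for all $i$, we get $k_i(s_1,t)\le\theta_i-c/2$.
\end{proof}

\begin{theorem}[Global existence]\label{global}
If \eqref{closed} holds, then $T=\infty$.
\end{theorem}

\begin{proof}
Suppose that $T<\infty$, and take $\rho$ and $s_1$ from Lemma \ref{strict}. Fix $t_0\in(0,T)$, let $B=\max_i\|u_i(t_0)\|_\infty$, and choose $0<s_0\le s_1$ with $Bs_0\le\rho\min_i\theta_i$.

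\medskip\noindent
Step 1. \emph{The upper envelope.} For $t_1\in(t_0,T)$ define
\[
K_i(s)=\max\Big\{Bs,\ \max_{t_0\le t\le t_1}k_i(s,t)\Big\},\qquad 0\le s\le s_0 .
\]
Then $K_i$ is non-decreasing, $K_i(0)=0$ and $K_i\le\rho\theta_i$. Since $u$ is bounded on $[t_0,t_1]$, $K_i$ is Lipschitz on $[0,s_0]$, with a constant that may depend on $t_1$. We can therefore define
\[
e_i(s)=\exp\Big(\frac{\chi_i}{4\pi\mu_i}\int_0^sW_i(K(\sigma))\frac{d\sigma}{\sigma}\Big),\qquad z_i(s)=\int_0^s\frac{d\sigma}{e_i(\sigma)} .
\]
As $k_i'\ge0$ and $W_i(k)\le W_i(K)$, equation \eqref{keq} gives
\begin{equation}\label{lin}
\partial_tk_i\le\frac{4\pi\mu_is}{e_i}\,(e_ik_i')'\qquad\text{in }(0,s_0)\times(t_0,t_1).
\end{equation}

\noindent
Step 2. \emph{The envelope is a stationary subsolution.} Let $0<a<b\le s_0$, and let $\ell(s)$ be the affine function of $z_i(s)$ that agrees with $K_i$ at $a$ and $b$. Then $(e_i\ell')'=0$. Since $K_i(a)\le K_i(b)$ and $z_i$ is increasing and concave, $\ell$ is concave in $s$. It follows that $\ell\ge Bs\ge k_i(s,t_0)$ on $[a,b]$. Also $k_i\le\ell$ at $s=a$ and $s=b$ for $t_0\le t\le t_1$. Multiplying \eqref{lin} by $e_i(k_i-\ell)_+/s$ and integrating by parts, we find
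\[
\frac{d}{dt}\int_a^b\frac{e_i}{s}\,(k_i-\ell)_+^2\,ds\le0 .
\]
Hence $k_i\le\ell$ on $[a,b]\times[t_0,t_1]$, and so $K_i\le\ell$ on $[a,b]$. This says that $K_i$ is a convex function of $z_i$, that is, $e_iK_i'$ is non-decreasing. Thus $K_i'$ has locally bounded variation and, as measures on $(0,s_0)$,
\[
4\pi\mu_i\,s\,K_i''+\chi_iW_i(K)K_i'\ge0 .
\]

\noindent
Step 3. \emph{A bound independent of $t_1$.} By \eqref{poh}, $P_K$ is non-decreasing. Since $K$ is Lipschitz and $K(0)=0$, we have $P_K(0+)=0$. Hence $sL(K')\ge\Lambda(K)$ almost everywhere. Lemma \ref{box}, applied to $K/\rho$, gives
\[
Q(K)=\rho^2Q(K/\rho)\le\rho^2L(K/\rho)=\rho L(K).
\]
Therefore $s\,\frac{d}{ds}L(K)\ge(1-\rho)L(K)$. Integrating from $s$ to $s_0$,
\[
L(K(s))\le L(\theta)\,(s/s_0)^{1-\rho},\qquad 0<s\le s_0 .
\]
The right-hand side does not depend on $t_1$. Consequently
\[
u_i^*(s,t)\le\frac{k_i(s,t)}{s}\le Cs_0^{\rho-1}s^{-\rho},\qquad 0<s\le s_0,\quad t_0\le t<T .
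\]
Together with $u_i^*\le\theta_i/s$, this bounds $\|u(t)\|_p$ on $[t_0,T)$ for $1<p<1/\rho$, contradicting Proposition \ref{local}.
\end{proof}

The proof uses the chemicals only through the inequality $-\Delta v_i\le\sum_ja_{ij}u_j$. So Theorem \ref{global} remains true if the matrix in \eqref{sys} is replaced by any real matrix $(b_{ij})$ with $b_{ij}\le a_{ij}$, symmetric or not.

\section{Blow-up}

Let $J\subseteq I$. Without radial symmetry, the effect of the other species on the second moment of the group $J$ has no sign, so we do not estimate it directly. Lemma \ref{rear} shows instead that the second moment of the \emph{other} species is at least $(\Lambda_I-\Lambda_J)t/2$. This is the rate at which they would spread if they were radial and the whole group $J$ sat at the origin. The total second moment grows at the rate $\Lambda_I/2$, which leaves at most $\Lambda_J/2$ for the group $J$.

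\begin{lemma}[Second moment of a group of species]\label{group}
For every $J\subseteq I$, $R>0$ and $t<T$,
\begin{equation}\label{groupR}
\sum_{i\in J}\frac1{\chi_i}\int\varphi_Ru_i(t)\,dx\le Y_R(0)+\frac{\Lambda_J}2\,t+Ct\,\frac{Y_R(0)+t}{R}.
\end{equation}
In particular, if $M(0)<\infty$, then
\begin{equation}\label{groupM}
\sum_{i\in J}M_i(t)\le M(0)+\frac{\Lambda_J}{2}\,t .
\end{equation}
\end{lemma}

\begin{proof}
Let $H=I\setminus J$. We use \eqref{mom} with $\Psi=\Phi_R$. Here $0\le\Phi_R'\le1$, while $(s\Phi_R')'$ equals $1$ on $[0,R]$ and is bounded independently of $R$. Moreover, $\int_R^\infty u_i^*\,ds=\theta_i-k_i(R,t)\le\omega_R$. Hence
\[
\frac{d}{dt}\sum_{i\in H}\frac1{\chi_i}\int_0^\infty\Phi_Ru_i^*\,ds\ge\frac{L(\theta^H)}2-\sum_{i\in H}\sum_{j\in I}a_{ij}\int_0^\infty k_jk_i'\,ds-C\omega_R .
\]
For $j\in H$ we use symmetry and $\int(k_jk_i'+k_ik_j')\,ds=\theta_i\theta_j$. For $j\in J$ we use $k_j\le\theta_j$. The double sum is thus at most
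\[
\frac12\sum_{i,j\in H}a_{ij}\theta_i\theta_j+\sum_{i\in H,\,j\in J}a_{ij}\theta_i\theta_j=\frac{Q(\theta)-Q(\theta^J)}2 .
\]
Integrating in time and using \eqref{HL}, we obtain
\[
\sum_{i\in H}\frac1{\chi_i}\int\varphi_Ru_i(t)\,dx\ge\frac{\Lambda_I-\Lambda_J}{2}\,t-C\int_0^t\omega_R\,dt' .
\]
By Lemma \ref{virial}, $Y_R(t)\le Y_R(0)+\Lambda_It/2+C\int_0^t\omega_R\,dt'$. Subtracting the two inequalities and using the bound for $\omega_R$ in \eqref{vir} gives \eqref{groupR}. Letting $R\to\infty$ gives \eqref{groupM}.
\end{proof}

\begin{theorem}[Blow-up for all data]\label{blow}
If $\Lambda_J<0$ for some $J\subseteq I$, then $T<\infty$. If moreover $M(0)<\infty$, then $T\le2M(0)/|\Lambda_J|$.
\end{theorem}

\begin{proof}
Suppose that $T=\infty$. Take $t=\varepsilon R$ in \eqref{groupR}, divide by $R$ and let $R\to\infty$. The left-hand side is non-negative and $Y_R(0)/R\to0$, so $0\le\varepsilon\Lambda_J/2+C\varepsilon^2$. This is false for small $\varepsilon>0$. The bound on $T$ follows from \eqref{groupM}.
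\end{proof}

Theorems \ref{global} and \ref{blow} together prove Theorem \ref{main}.

\section{Large time behavior}

Throughout this section we assume \eqref{closed} and $M(0)<\infty$. We call a species \emph{critical} if it belongs to some $J$ with $\Lambda_J=0$, and denote by $I_c$ the set of critical species. By \eqref{groupM},
\begin{equation}\label{bdd}
M_i(t)\le M(0)\qquad\text{for all } i\in I_c,\ t\ge0 .
\end{equation}
Let
\[
M^*(t)=\sum_i\frac1{\chi_i}\int_0^\infty s\,u_i^*\,ds=\sum_i\frac1{\chi_i}\int_0^\infty(\theta_i-k_i)\,ds
\]
be the total second moment of $u^\sharp$. By \eqref{HL}, $M^*\le M$. Comparing the two moments shows that $k$ solves the radial system, namely \eqref{keq} with $d_i=0$, up to an integrable error.

\begin{lemma}[The defect is integrable]\label{defect}
The function $M-M^*$ is non-increasing, and
\[
\mathcal D:=\sum_i\frac1{\chi_i}\int_0^\infty\!\!\int_0^\infty d_i\,ds\,dt\le M(0)-M^*(0).
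\]
\end{lemma}

\begin{proof}
Take $\Psi=\Phi_R$ in \eqref{mom}, divide by $\chi_i$, sum over $i$ and integrate in time. Then let $R\to\infty$, using $\Phi_R'\uparrow1$ and $\sum_i\int W_i(k)k_i'\,ds=Q(\theta)/2$. We get
\[
M^*(t)=M^*(0)+\frac{\Lambda_I}{2}\,t+\sum_i\frac1{\chi_i}\int_0^t\!\!\int_0^\infty d_i\,ds\,dt' .
\]
Subtract this from $M(t)=M(0)+\Lambda_It/2$.
\end{proof}

The next estimate is a version for systems of the $L^1$ contraction known for one radial species \cite{BKLN}. We write $\|z\|=\sum_i\chi_i^{-1}\int_0^\infty|z_i|\,ds$.

\begin{lemma}[Almost contraction]\label{contr}
Let $u$ and $\tilde u$ be two solutions with the same masses and finite second moments. Then $\|k(t)-\tilde k(t)\|\le M(0)+\widetilde M(0)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Put $z=k-\tilde k$ and $y=(k+\tilde k)/2$. Then
\[
\partial_tz_i=4\pi\mu_i\,s\,z_i''+\chi_i\sum_ja_{ij}(z_jy_i'+y_jz_i')-d_i+\tilde d_i .
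\]
Since $\int s|k_i''|\,ds=\theta_i$, every term on the right is integrable on $(0,\infty)\times(0,t)$. We multiply by $\operatorname{sgn}z_i$ and integrate in $s$. Both $z_i$ and $sz_i'$ vanish at $0$ and at $\infty$. Writing $sz_i''=(sz_i')'-z_i'$ and approximating the sign by smooth increasing functions, we see that $\int sz_i''\operatorname{sgn}z_i\,ds\le0$. After division by $\chi_i$ and summation, the nonlinear terms contribute at most
\[
\sum_{i,j}a_{ij}\int_0^\infty\big(|z_j|y_i'+y_j|z_i|'\big)\,ds=\sum_{i,j}a_{ij}\int_0^\infty\big(|z_j|y_i'-y_j'|z_i|\big)\,ds=0 .
\]
Hence $\|z(t)\|\le\|z(0)\|+\mathcal D+\widetilde{\mathcal D}$. Finally, $\|z(0)\|\le M^*(0)+\widetilde M^*(0)$, and Lemma \ref{defect} applies.
\end{proof}

\begin{theorem}[Spreading and infinite time aggregation]\label{large}
Assume \eqref{closed} and $M(0)<\infty$. Then the following hold as $t\to\infty$.
\begin{enumerate}
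\item[(i)] For $i\notin I_c$, $\ t\,u_i(\sqrt t\,\cdot,t)\to U_i$ in $L^1(\R^2)$. The profiles $U_i$ are positive and radially decreasing, and depend on the data only through $\theta$. In $\R^2\setminus\{0\}$ they satisfy
\begin{equation}\label{prof}
\mu_i\nabla U_i+\frac x2\,U_i=\chi_iU_i\nabla V_i,\qquad
V_i=-\frac1{2\pi}\log|\cdot|*\Big(\sum_{j\notin I_c}a_{ij}U_j+\sum_{j\in I_c}a_{ij}\theta_j\delta_0\Big).
\end{equation}
\item[(ii)] For $i\in I_c$, $\ u_i^\sharp(t)\rightharpoonup\theta_i\delta_0$ as measures. In particular $\|u_i(t)\|_\infty\to\infty$.
\item[(iii)] Suppose also that all the diagonal entries $a_{ii}$ are positive. For $i\in I_c$, the center of mass $\xi_i(t)=\theta_i^{-1}\int xu_i\,dx$ is bounded and
\[
\int_{\R^2}|x-\xi_i(t)|\,u_i(x,t)\,dx\to0 .
\]
If $i,j\in I_c$ and $a_{ij}>0$, then $\xi_i(t)-\xi_j(t)\to0$.
\end{enumerate}
\end{theorem}

Before the proof, let us read this for system \eqref{two} with $\chi_1<\mu\chi_2/2$. On the line $\theta_2=8\pi/\chi_2$ we have $\Lambda_I=\theta_1(\theta_1^c-\theta_1)$, where $\theta_1^c=8\pi\mu/\chi_1-16\pi/\chi_2$.
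\begin{itemize}
\item If $\theta_2=8\pi/\chi_2$ and $0<\theta_1<\theta_1^c$, the two species separate. The second collapses in infinite time to a Dirac mass, whose position stays bounded. The first spreads at the scale $\sqrt t$ in the field of that point mass.
\item On the arc of the parabola $\Lambda_I=0$ that bounds the region \eqref{open}, including the corner $(\theta_1^c,8\pi/\chi_2)$, both species converge to Dirac masses at the same point. This point is the weighted mean of the $\xi_i$ with weights $\theta_i/\chi_i$, which is conserved (use linear test functions in \eqref{weak}). Away from the corner and for $\mu=1$, this is the result of \cite{KW2}.
\end{itemize}

\begin{proof}
Step 1. \emph{The self-similar profile.} For $\lambda>0$, the function $\lambda u(\sqrt\lambda\,x,\lambda t)$ solves \eqref{sys} with the same masses. Its initial second moment is $M(0)/\lambda$, and its function $k$ is $k(\lambda s,\lambda t)$. Lemma \ref{contr} at time $1$ gives
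\[
\|k(\lambda\,\cdot,\lambda)-k(\tilde\lambda\,\cdot,\tilde\lambda)\|\le M(0)\big(\lambda^{-1}+\tilde\lambda^{-1}\big).
\]
So there is $G=(G_i(s))$ with
\begin{equation}\label{G}
\|k(t\,\cdot,t)-G\|\le M(0)/t\qquad\text{for all } t>0 .
\end{equation}
The same lemma, applied to two different solutions, shows that $G$ depends only on $\theta$. Each $G_i$ is concave and non-decreasing, and $G(\infty)=\theta$. By concavity, the convergence is locally uniform in $(0,\infty)$, and the derivatives in $s$ converge almost everywhere and locally boundedly. The defect of the rescaled solution is $\mathcal D/\lambda$. Passing to the limit in \eqref{keq}, we find that $G(s/t)$ solves that equation with $d_i=0$, that is,
\begin{equation}\label{ode}
4\pi\mu_i\,s\,G_i''+\chi_iW_i(G)G_i'+sG_i'=0 .
\end{equation}
Thus $G_i$ is smooth, and $G_i'$ is either positive or identically zero.

If $i\in I_c$, then $G_i\equiv\theta_i$ by \eqref{bdd}. Let $g=G(0+)$. Dividing \eqref{ode} by $\chi_i$, summing and integrating, we get
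\[
\|\theta-G\|=\sum_i\frac1{\chi_i}\int_0^\infty sG_i'\,ds=\frac{\Lambda(\theta)-\Lambda(g)}2 .
\]
On the other hand, $\|\theta-G\|=\lim M^*(t)/t=\Lambda(\theta)/2$ by \eqref{G} and Lemma \ref{defect}. Hence $\Lambda(g)=0$, and Lemma \ref{box} shows that $g_i=0$ for $i\notin I_c$. For these $i$, the function $U_i(x)=G_i'(\pi|x|^2)$ is positive and has mass $\theta_i$. Equation \eqref{ode} becomes \eqref{prof}.

\medskip\noindent
Step 2. \emph{Proof of (i).} Let $i\notin I_c$ and $f_t=t\,u_i(\sqrt t\,\cdot,t)$. By Step 1, $f_t^\sharp\to U_i$ almost everywhere. The masses agree, so the convergence holds in $L^1$. By \eqref{HL} and Lemma \ref{defect},
\[
\int\pi|x|^2(f_t-f_t^\sharp)\,dx\le\chi_iM(0)/t .
\]
Let $E$ be a set of area $\sigma$, let $E^\sharp$ be the centered disc of the same area, and let $\delta=|E\setminus E^\sharp|$. Then
\[
\int_E\pi|x|^2\,dx-\int_{E^\sharp}\pi|x|^2\,dx\ge\int_\sigma^{\sigma+\delta}s\,ds-\int_{\sigma-\delta}^\sigma s\,ds=\delta^2 .
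\]
We apply this to $E_\tau=\{f_t>\tau\}$ and use the Cauchy--Schwarz inequality for $\tau\le N$:
\[
\|f_t-f_t^\sharp\|_1=2\int_0^\infty|E_\tau\setminus E_\tau^\sharp|\,d\tau\le2\Big(\frac{N\chi_iM(0)}{t}\Big)^{1/2}+2\int(f_t^\sharp-N)_+\,dx .
\]
Letting $t\to\infty$ and then $N\to\infty$ proves (i).

\medskip\noindent
Step 3. \emph{The lower envelope is stationary.} Fix $J\neq\emptyset$ with $\Lambda_J=0$. Define
\[
K_i(s)=\liminf_{t\to\infty}k_i(s,t)\quad(i\in J),\qquad K_i=0\quad(i\notin J).
\]
These functions are concave and non-decreasing. By \eqref{bdd}, $\theta_i-k_i\le\chi_iM(0)/s$ for $i\in J$, so $K(\infty)=\theta^J$.

Every sequence $t_\nu\to\infty$ has a subsequence along which $k(s,t_\nu+t)$ converges locally uniformly on $(0,\infty)\times\R$. Indeed, $0\le k_i'\le\theta_i/s$, and for $\psi\in C_c^\infty(0,\infty)$ and $t<t'$, equation \eqref{keq} gives
\[
\Big|\int\psi\,\big(k_i(t')-k_i(t)\big)\,ds\Big|\le C_\psi(t'-t)+\|\psi\|_\infty\int_t^\infty\!\!\int_0^\infty d_i ,
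\]
where the last term tends to $0$ as $t\to\infty$. As in Step 1, the limit $\kappa$ solves \eqref{keq} with $d_i=0$ in the sense of distributions. The terms $W_i(\kappa)\kappa_i'$ are locally bounded, so $\kappa$ is smooth by interior parabolic regularity. Clearly $\kappa_j(s,t)\ge K_j(s)$ for all $j$, $s$ and $t$.

Given $i\in J$ and $s_*>0$, we can choose $t_\nu$ so that $\kappa_i(s_*,0)=K_i(s_*)$. If $K_i$ is twice differentiable at $s_*$, then at $(s_*,0)$ we have $\partial_t\kappa_i=0$, $\kappa_i'=K_i'$ and $\kappa_i''\ge K_i''$. Therefore
\begin{equation}\label{super}
4\pi\mu_i\,s\,K_i''+\chi_iW_i(K)K_i'\le0
\end{equation}
almost everywhere. By concavity it also holds in the sense of measures. So $P_K$ is non-increasing, by \eqref{poh}. Since $K_i$ is concave and bounded, $sK_i'\to0$ at $0$ and at $\infty$. With $h=K(0+)$, Lemma \ref{box} gives
\[
P_K(0+)=-\Lambda(h)/2\le0=-\Lambda_J/2=P_K(\infty).
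\]
It follows that $P_K\equiv0$. Hence $\Lambda(h)=0$, equality holds in \eqref{super} for each $i$, and $K$ is smooth.

With $\kappa$ chosen as above, $w=\kappa_i-K_i\ge0$ now satisfies
\[
\partial_tw-4\pi\mu_i\,s\,w''-\chi_iW_i(K)w'=\chi_iW_i(\kappa-K)\,\kappa_i'\ge0,\qquad w(s_*,0)=0 .
\]
The strong maximum principle gives $w(\cdot,0)\equiv0$. By \eqref{bdd} and Fatou's lemma,
\begin{equation}\label{fin}
\int_0^\infty sK_i'\,ds=\int_0^\infty(\theta_i-K_i)\,ds<\infty,\qquad i\in J .
\end{equation}

\noindent
Step 4. \emph{Proof of (ii).} Suppose that $S=\{i\in J:h_i<\theta_i\}$ is not empty. For $i\in S$ the function $K_i$ is not constant, and equality in \eqref{super} gives
\[
K_i'(s)\ge K_i'(1)\,s^{-\beta_i}>0\quad(s\ge1),\qquad \beta_i=\frac{\chi_iW_i(\theta^J)}{4\pi\mu_i}.
\]
By \eqref{fin}, $\beta_i>2$. Since $\Lambda(h)=0$ and $\{i:h_i=\theta_i\}=J\setminus S$, Lemma \ref{box} gives $\Lambda_{J\setminus S}=0$. But then
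\[
0=\Lambda_J-\Lambda_{J\setminus S}\le\sum_{i\in S}\theta_i\Big(\frac{8\pi\mu_i}{\chi_i}-W_i(\theta^J)\Big)=\sum_{i\in S}\frac{4\pi\mu_i\theta_i}{\chi_i}\,(2-\beta_i)<0 .
\]
So $S$ is empty, and $k_i(s,t)\to\theta_i$ for every $s>0$ and $i\in J$. This proves (ii).

\medskip\noindent
Step 5. \emph{Two bounds for the free energy.} Assume now that all $a_{ii}>0$, and consider
\[
\mathcal E[u]=\sum_i\frac{\mu_i}{\chi_i}\int u_i\log u_i\,dx+\frac1{4\pi}\sum_{i,j}a_{ij}\iint\log|x-y|\,u_i(x)u_j(y)\,dx\,dy .
\]
For $t>0$ the solution is smooth and bounded, with finite second moments. So $\mathcal E$ is finite and the usual dissipation identity holds (test with $\log(u_i+\varepsilon)$ and let $\varepsilon\to0$). With $b_i=\chi_i\nabla v_i-\mu_i\nabla\log u_i$ we have
\[
\frac{d\mathcal E}{dt}=-\sum_i\frac1{\chi_i}\int u_i|b_i|^2\,dx,\qquad
\frac{\Lambda_I}2=\frac{dM}{dt}=2\pi\sum_i\frac1{\chi_i}\int u_i\,x\cdot b_i\,dx .
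\]
By the Cauchy--Schwarz inequality, $(dM/dt)^2\le-4\pi M\,d\mathcal E/dt$. Hence
\begin{equation}\label{upper}
\mathcal E[u(t)]+\frac{\Lambda_I}{8\pi}\log M(t)\quad\text{is non-increasing.}
\end{equation}
We claim that
\begin{equation}\label{lower}
\mathcal E[u^\sharp(t)]+\frac{\Lambda_I}{8\pi}\log M(t)\ge-C .
\end{equation}
This is a radial form of the inequality of Shafrir and Wolansky \cite{SW}, and it can be checked directly. By Newton's theorem, the interaction term of $\mathcal E[u^\sharp]$ equals $\frac1{8\pi}\int\log(s/\pi)\,dQ(k(s))$. After an integration by parts, the left-hand side of \eqref{lower} becomes
\[
\sum_i\frac{\mu_i}{\chi_i}\int_0^\infty k_i'\log(sk_i')\,ds+\frac1{8\pi}\int_0^\infty\big[\Lambda(k)-\Lambda_I\mathbf 1_{\{s>M(t)\}}\big]\frac{ds}s-\frac{Q(\theta)}{8\pi}\log\pi .
\]
In \eqref{interp} we have $\sum_Jp_J(k)\Lambda_J\ge\max\{0,\ \Lambda_I-C\sum_i(\theta_i-k_i)\}$. Also $\int_{M(t)}^\infty(\theta_i-k_i)\,ds/s\le\chi_i$. So the middle term is at least
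\[
\sum_i\frac{a_{ii}}{8\pi}\int_0^\infty k_i(\theta_i-k_i)\,\frac{ds}s-C .
\]
Now apply $\log X\ge\log Z+1-Z/X$ with $X=sk_i'$, $Z=c_ik_i(\theta_i-k_i)$ and $c_i=\chi_ia_{ii}/(8\pi\mu_i)$. This gives
\[
\int_0^\infty k_i'\log(sk_i')\,ds\ge\int_0^{\theta_i}\log\big(c_i\eta(\theta_i-\eta)\big)\,d\eta+\theta_i-c_i\int_0^\infty k_i(\theta_i-k_i)\,\frac{ds}s .
\]
The integrals of $k_i(\theta_i-k_i)/s$ cancel, and \eqref{lower} follows.

\medskip\noindent
Step 6. \emph{Proof of (iii).} Let $N_{ij}(r,t)=\iint_{|x-y|<r}u_i(x,t)u_j(y,t)\,dx\,dy$, and define $N_{ij}^\sharp$ in the same way from $u^\sharp$. Riesz's rearrangement inequality \cite[Theorem 3.7]{LL} gives $N_{ij}\le N_{ij}^\sharp$. The entropies of $u$ and $u^\sharp$ coincide. By \eqref{upper} and \eqref{lower}, there is a constant $C_0$, depending on the solution, such that
\[
\frac1{4\pi}\sum_{i,j}a_{ij}\int_0^\infty\big(N_{ij}^\sharp-N_{ij}\big)(r,t)\,\frac{dr}r=\mathcal E[u(t)]-\mathcal E[u^\sharp(t)]\le C_0,\qquad t\ge1 .
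\]
Let $i,j\in I_c$ with $a_{ij}>0$, where $i=j$ is allowed. For $0<\varepsilon<r$, monotonicity in the radius gives
\[
\big(N_{ij}^\sharp(\varepsilon,t)-N_{ij}(r,t)\big)\log(r/\varepsilon)\le4\pi C_0/a_{ij} .
\]
By (ii), $N^\sharp_{ij}(\varepsilon,t)\to\theta_i\theta_j$. Letting $t\to\infty$ and then $\varepsilon\to0$, we find $N_{ij}(r,t)\to\theta_i\theta_j$ for every $r>0$. Since the second moments are bounded by \eqref{bdd}, it follows that
\[
\iint|x-y|\,u_i(x,t)u_j(y,t)\,dx\,dy\to0 .
\]
The two limits in (iii) follow from Jensen's inequality, and $\xi_i$ is bounded by \eqref{bdd}.
\end{proof}

\section{Conclusions and open questions}

For system \eqref{sys} the masses alone decide between global existence and blow-up, and the set of global masses is the closed region \eqref{closed}. In particular, the threshold curve of \cite{EVC} is exact for all integrable data and belongs to the side of global existence. On its straight part, for data with finite second moment, one species aggregates in infinite time while the other disperses.

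Some finer questions remain. On the straight part we have shown that the aggregate stays in a bounded region, but not that its position converges. We have not determined the rate of aggregation either. For one species the scale is of order $(\log t)^{-1/2}$ (see \cite{BC}), and the attraction of a second species may well change it. Part (iii) of Theorem \ref{large} also leaves out matrices with a zero diagonal entry.

Finally, our blow-up argument does not describe the singularity. Simultaneous blow-up and the masses carried by each collapse are studied in \cite{ESV,ESS}. It would be interesting to know whether a local form of Lemma \ref{group} forces those masses to satisfy all the inequalities \eqref{closed} in the case of an isolated bubble.

\end{document}
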